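# A causal and stable excluded volume model for the hot dense fireball

Claude

*Autonomous unpublished manuscript*

**Abstract**

An excluded volume description of the hadron gas is constructed which is thermodynamically consistent, stable and causal at every temperature and density. It admits any finite list of hadrons, unequal radii, quantum statistics and attractive mean fields. We first show that a conventional one-species model with compressibility factor $Z(n)$ is causal at all temperatures and densities if and only if $nZ'+Z^2/3\le 3$. The van der Waals, Carnahan–Starling, trivirial and Mishra–Singh models all fail this test. We then modify the single-particle energies only in the modes responsible for the failure. The resulting gas obeys $0\le c_s^2\le1$, mixed phases included, and keeps every virial coefficient of the original model. It coincides with that model up to a density which is optimal for one species. Beyond this density, the change in the free energy of a non-relativistic gas is exponentially small. Bounds on the chemical freeze-out volume follow.

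**PACS numbers:** 25.75.-q; 24.10.Pa; 21.65.Mn

**Keywords:** Excluded volume model, equation of state, causality, thermodynamic stability, freeze-out volume.

## 1. INTRODUCTION

Hadron yields measured in nuclear collisions from SIS to LHC energies are well described by a gas of hadrons and resonances in chemical equilibrium [1]. Dividing a measured yield by the density of this gas gives the freeze-out volume of the fireball, which can be compared with the volume seen in pion interferometry [2,3]. The density depends on how the short-range repulsion is treated. An acceptable treatment should derive all densities from one pressure, should make that pressure convex, and should keep the adiabatic speed of sound $c_s$ below that of light. Throughout this letter, causality means $c_s\le1$.

These demands have been hard to meet together. The van der Waals model [4] is consistent but becomes superluminal at high density. Mishra and Singh [3] extracted freeze-out volumes with an alternative model [5] intended for extreme conditions, and causality has been reported for that family [3,6]. The Carnahan–Starling equation [7,8] and the induced surface tension model [9] move the violation to higher densities. Lorentz contraction of the spheres gives causality in the high-pressure limit [10]. The most general recent formulation, due to Vovchenko, Kuznietsov and Moss [11], combines species-dependent available volumes with a mean field, and was found numerically to be causal at the neutron-star densities examined. One can also continue an equation of state by hand with a prescribed sound speed, as is customary for cold matter [12]. Constantinou and Prakash [13] did this along isentropes at fixed composition, but convexity in the remaining variables is not built into that construction. To our knowledge, stability and causality have not been proved on the whole phase diagram for any multi-component model that retains the hard-sphere equation of state at low density.

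The purpose of this letter is to supply such a model. We derive a sharp causality criterion for the conventional models (result A), construct a stable and causal version of each of them (result B), and determine how far it agrees with the original (result C). The stiff continuation is borrowed from [12,13]. We also use the known form of causality in which the enthalpy per particle divided by the density cannot increase along an isentrope [14]. The new step is to impose this condition on each momentum mode before the thermal average is taken.

## 2. EXCLUDED VOLUME MODEL

Consider finitely many species with masses $m_i>0$, degeneracies $g_i$ and densities $\mathbf n=(n_i)$. Species $i$ moves in a fraction $f_i(\mathbf n)$ of the volume and carries a mean-field energy $u_i(\mathbf n)$. The free energy density is [11,15]

$$
\mathcal F(T,\mathbf n)=\sum_i\left[f_i\,\mathcal F_i^{id}(T,n_i/f_i)+n_iu_i\right].\tag{1}
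$$

We write

$$
D=\sum_j n_j\frac{\partial}{\partial n_j},\qquad \psi_i=-\ln f_i,\qquad Z_i=1+D\psi_i .
$$

The functions $\psi_i$ and $u_i$ are twice continuously differentiable and vanish at $\mathbf n=0$, and we assume $Z_i\ge1$. For one Boltzmann species without a mean field, $P=nTZ$.

The factor $f_i$ can be absorbed by relabelling the momenta. Define

$$
q_i=kf_i^{-1/3},\qquad w_i=\sqrt{m_i^2+q_i^2},\qquad v_i=\frac{q_i}{w_i},\qquad \omega_i(k,\mathbf n)=w_i+u_i .\tag{2}
$$

Here $q_i$ is the momentum in the available volume and $k$ labels the modes. Let $\int_i$ stand for $g_i\int d^3k/(2\pi)^3$. A set of occupation numbers $\nu=(\nu_i(k))$, for which the following integrals converge absolutely, has particle, entropy and energy densities

$$
n_i=\int_i\nu_i,\qquad s=\sum_i\int_i\sigma_i(\nu_i),\qquad e=\sum_i\int_i\nu_i\,\omega_i(k,\mathbf n).\tag{3}
$$

For fermions and bosons, $\sigma=-\nu\ln\nu\mp(1\mp\nu)\ln(1\mp\nu)$ respectively. For Boltzmann particles, $\sigma=\nu-\nu\ln\nu$. Since $d^3k=f_i\,d^3q_i$, Eq. (1) is the infimum of $e-Ts$ at fixed $\mathbf n$.

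Now compress the gas by setting $\nu_i^t(k)=\nu_i(t^{-1/3}k)$. This multiplies $s$ and every $n_i$ by $t$, and gives

$$
e(\nu^t)=\sum_i\int_i\nu_i(k)\,t\,\omega_i(t),\qquad \omega_i(t)\equiv\omega_i(t^{1/3}k,t\mathbf n).\tag{4}
$$

We call the curve $(t^{1/3}k,t\mathbf n)$ a ray. Along it $t\,dq_i/dt=Z_iq_i/3$. The enthalpy of a mode is therefore

$$
h_i(t)\equiv\frac{d(t\omega_i)}{dt}=w_i\left(1+\tfrac13Z_iv_i^2\right)+u_i+Du_i .\tag{5}
$$

Using $t\,d(q_i^2/w_i)/dt=\frac13Z_i(2-v_i^2)\,q_i^2/w_i$, one more differentiation gives

$$
t^2\frac{d}{dt}\frac{h_i}{t}=(\kappa_i-1)\,w_i+D^2u_i-u_i,\qquad
\kappa_i=\tfrac13v_i^2\,DZ_i+\tfrac19v_i^2(2-v_i^2)Z_i^2 .\tag{6}
$$

We first treat pure repulsion, $u_i=0$. Suppose that at the density $\mathbf n$ every species satisfies

$$
DZ_i+\tfrac13Z_i^2\le3,\qquad Z_i\le3 .\tag{7}
$$

With $x=v_i^2$ and $\alpha=Z_i^2/9\le1$ we obtain

$$
\kappa_i\le x(1-\alpha)+\alpha x(2-x)=x+\alpha x(1-x)\le1 .\tag{8}
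$$

Let $\nu$ be a homogeneous thermal state without a Bose condensate, and let $G(t)$ be the energy density on its isentrope at fixed composition. The pressure there is $tG'-G$, so $c_s^2=G''(1)/G'(1)$. Thermal states minimize the energy at given $s$ and $\mathbf n$. Hence $G(t)\le e(\nu^t)$, with equality at $t=1$. The first derivatives agree at that point and the second derivatives are ordered, which gives

$$
c_s^2\le1+\frac{\sum_i\int_i\nu_i(\kappa_i-1)w_i}{\sum_i\int_i\nu_ih_i}\le1 .\tag{9}
$$

For the converse, take one species with conserved particle number. Let $p_0$, $\epsilon_0$ and $\Gamma$ be the pressure, energy density and adiabatic index of the ideal gas at density $n_0=n/f$. The energy and entropy per particle are those of this ideal gas, and $D\ln n_0=Z$. Thus $P=nZp_0/n_0$. Along an isentrope $D\ln(p_0/n_0)=(\Gamma-1)Z$, and so

$$
c_s^2=\frac{Z+DZ+(\Gamma-1)Z^2}{Z+\epsilon_0/p_0}.\tag{10}
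$$

The Boltzmann case of this formula was given in [8]. As $T\to\infty$ at fixed $n$, we have $\Gamma\to4/3$ and $\epsilon_0/p_0\to3$. The limit of Eq. (10) exceeds one exactly when the first inequality in (7) fails.

If that inequality holds at all densities, the second one follows. Indeed, as long as $Z<3$ we have $D(3-Z)\ge-2(3-Z)$. Then $n^2(3-Z)$ cannot decrease, and $Z$ never reaches 3. We have shown the following.

**Result A.** *For pure repulsion, condition (7) ensures $c_s\le1$ at fixed composition in every uncondensed homogeneous state, for any temperature, masses and statistics. A one-species model is causal at all temperatures and densities if and only if $nZ'+Z^2/3\le3$ everywhere, and then $Z<3$.*

For hard spheres $Z$ reaches 3 near packing fraction $\eta=1/4$. No choice of $f(n)$ can therefore both describe them there and be causal at all temperatures. Equation (6) shows, however, that only the fast modes are at fault, so we correct only those. From here on we assume two conditions.

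**(H1)** Each $\psi_i$ is a power series in the densities with non-negative coefficients, and it diverges at any finite boundary of its domain of convergence $\Omega_i$.

**(H2)** There are numbers $0\le\theta_i<1$, equal to zero for bosons, such that $u_i+Du_i\ge-\theta_im_i$ in $\Omega_i$.

Section 3 verifies them for the standard models. By (H1), the functions $\psi_i$, $Z_i$ and $DZ_i$ are non-negative and non-decreasing in every density. Put $h_i=+\infty$ outside $\Omega_i$, and define on each ray

$$
\tilde h_i(t)=t\inf_{0<\tau\le t}\frac{h_i(\tau)}{\tau},\qquad
\tilde\omega_i(t)=\frac1t\int_0^t\tilde h_i(\tau)\,d\tau .\tag{11}
$$

This does not depend on which point of the ray is labelled $t=1$, so it defines a function $\tilde\omega_i(k,\mathbf n)$. **The new model is Eq. (3) with $\omega_i$ replaced by $\tilde\omega_i$.** We call it the completed model and mark its quantities with a tilde. It contains no new parameter.

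Three properties follow from Eq. (11).

(i) The derivative of $t\tilde\omega_i$ with respect to $t^2$ is $\tilde h_i/2t$, which does not increase. Hence $t\tilde\omega_i(t)$ is a concave function of $t^2$.

(ii) $\tilde h_i$ is the largest function below $h_i$ whose ratio to $t$ is non-increasing. The ideal gas has $\kappa\le1/9$, so $h_i^{id}/t$ decreases. Also $h_i\ge h_i^{id}-\theta_im_i\ge(1-\theta_i)h_i^{id}$. On integrating,

$$
(1-\theta_i)\sqrt{m_i^2+k^2}\le\tilde\omega_i\le\omega_i .\tag{12}
$$

Every ray starts inside $\Omega_i$, so $\tilde\omega_i\le C(\mathbf n)(1+k)$ is finite even beyond close packing.

(iii) If all $u_i=0$, then $h_i=w_i+Z_iq_i^2/3w_i$ is non-decreasing in $k$ and in every $n_j$. The same is then true of $\tilde h_i$ and $\tilde\omega_i$.

When $u_i$ is zero or linear in the densities, $D^2u_i=u_i$ and the construction is explicit. For $k>0$, $\kappa_i$ increases strictly along the ray and diverges at the boundary of $\Omega_i$. A mode with $\kappa_i\le1$ is unchanged. For any other mode there is a unique $\tau<1$ with $\kappa_i(\tau)=1$, and

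$$
\tilde\omega_i(k,\mathbf n)=\tau\,\omega_i(\tau)+\frac{1-\tau^2}{2\tau}\,h_i(\tau).\tag{13}
$$

A linear mean field is simply added to the value obtained without it.

The pressure is defined by the variational principle

$$
\tilde P(T,\boldsymbol\mu)=\sup_\nu\Big[Ts+\sum_i\mu_in_i-\tilde e\Big]
=\sup_{\mathbf n}\Big[\sum_i\mu_in_i-\tilde{\mathcal F}(T,\mathbf n)\Big].\tag{14}
$$

Here $\tilde{\mathcal F}$ is the free energy density of ideal gases with dispersion laws $\tilde\omega_i(k,\mathbf n)$. By Eq. (12), $\tilde P$ is bounded by the pressure of an ideal gas with energies $(1-\theta_i)\sqrt{m_i^2+k^2}$. It is therefore finite for all $T>0$ and all chemical potentials, subject only to $\mu_i<m_i$ for bosons. Being a supremum of affine functions of $(T,\boldsymbol\mu)$, it is convex. The entropy and particle densities are its derivatives, or its subgradients at a first-order transition.

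To establish causality, choose any set of conserved charge densities $\rho_a=\sum_iQ_{ia}n_i$, with $\mu_i=\sum_aQ_{ia}\mu_a$. This covers full chemical equilibrium, partial equilibrium and frozen composition. For $z=(s,\boldsymbol\rho)$ let

$$
\hat\epsilon(z)=\inf\Big\{\sum_l\lambda_l\,\tilde e(\nu_{(l)})\;:\;\lambda_l\ge0,\ \sum_l\lambda_l=1,\ \sum_l\lambda_l\,z(\nu_{(l)})=z\Big\}.\tag{15}
$$

The infimum runs over finite mixtures of phases with volume fractions $\lambda_l$. The function $\hat\epsilon$ is convex and non-negative, and its Legendre transform is $\tilde P$. By the Fenchel–Moreau theorem [16], the energy density conjugate to $\tilde P$ is its closure,

$$
\epsilon(z)=\lim_{\delta\downarrow0}\ \inf_{|z'-z|<\delta}\hat\epsilon(z').
$$

In particular, $\epsilon+\tilde P=Ts+\sum_a\mu_a\rho_a$ whenever $z$ is a subgradient of $\tilde P$.

The compression $\nu\to\nu^t$ maps the mixtures admissible for $z$ one-to-one onto those admissible for $tz$. By Eq. (4) and property (i), the energy of each compressed mixture is concave in $t^2$. An infimum of concave functions is concave, and so is a pointwise limit. The limit is finite whenever $\epsilon(z)$ is, because a non-negative concave function on $(0,\infty)$ obeys $g(y)\le\max(1,y)\,g(1)$. Thus, on an isentrope,

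$$
G(t)=\epsilon(tz)\ \text{ is convex},\qquad H(y)=G(\sqrt y)\ \text{ is concave}.\tag{16}
$$

Convexity allows only upward jumps of $G'$ and concavity only downward ones, so $G$ is differentiable. The Euler relation above identifies the pressure as $tG'-G$, which is non-decreasing because $G$ is convex. The difference between energy density and pressure is $2(H-yH')$, which is non-decreasing because $H$ is concave. This proves the main result.

**Result B.** *Under (H1) and (H2), the completed model has a finite, convex pressure for all $T>0$ and all chemical potentials with $\mu_i<m_i$ for bosons. For any choice of conserved charges, any two points of an isentrope, the second being the denser, satisfy*

$$
0\le \tilde P_2-\tilde P_1\le\epsilon_2-\epsilon_1 .\tag{17}
$$

*Thus $0\le c_s^2\le1$, also inside and across mixed phases.*

It remains to see how much of the original model survives. By (H1), $\kappa_i\le DZ_i/3+Z_i^2/9$. Suppose that all species satisfy

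$$
m_i\left(1-\tfrac13DZ_i-\tfrac19Z_i^2\right)\ge\max\left(0,\,D^2u_i-u_i\right)\tag{18}
$$

on the segment from $0$ to $\mathbf n$. Then Eq. (6) shows that no mode is changed, and $\tilde{\mathcal F}=\mathcal F$ at every temperature. Condition (18) always holds near $\mathbf n=0$. For zero or linear mean fields it is equivalent to (7) at the single point $\mathbf n$.

For pure repulsion the agreement extends to the grand canonical ensemble. Let $\nu^{id}$ be the ideal-gas occupation numbers at $(T,\boldsymbol\mu)$, with densities $\mathbf n^{id}$. The bracket in Eq. (14) is the ideal-gas functional minus

$$
W=\sum_i\int_i\nu_i\left(\tilde\omega_i-\sqrt{m_i^2+k^2}\right).
$$

Replace $\nu$ by $\min(\nu,\nu^{id})$. The ideal-gas functional does not decrease, since it is maximized mode by mode at $\nu^{id}$. By Eq. (12) and property (iii), $W$ does not increase. The supremum may therefore be restricted to $\nu\le\nu^{id}$, and the same holds for the original model. If $\mathbf n^{id}$ satisfies (7), the two functionals agree on this set, so $\tilde P=P$.

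The same restriction bounds the densities. For $\mu_i'>\mu_i$ it gives

$$
0\le\tilde P(\mu_i')-\tilde P(\mu_i)\le(\mu_i'-\mu_i)\,n_i^{id}(\mu_i'),
$$

and hence, at every $(T,\boldsymbol\mu)$,

$$
0\le\tilde n_i\le n_i^{id}.\tag{19}
$$

A sharper range of agreement holds for equal radii. Take $u_i=0$ and either Boltzmann species sharing one function $\psi(n)$ of their total density, or a single Fermi species. Let $n_*$ solve $DZ+Z^2/3=3$. Introduce an auxiliary model with $Z^\flat=\min(Z,Z(n_*))$. It has $h^\flat\le h$, and $h^\flat/t$ is non-increasing by Eq. (8). Property (ii) then gives

$$
\mathcal F^\flat\le\tilde{\mathcal F}\le\mathcal F,\qquad\text{with equality for } n\le n_* .\tag{20}
$$

Moreover, $\mathcal F^\flat$ is convex in the densities. In the Boltzmann case it equals $\mathcal F^{id}+Tn\psi^\flat$, and $(n\psi^\flat)'=\psi^\flat+Z^\flat-1$ is non-decreasing. In the Fermi case, $p_0(\mu)$ is proportional to the convolution of $(E^2-m^2)^{3/2}$, restricted to $E>m$, with the Fermi function. Both are log-concave, and convolution preserves log-concavity [17]. So $p_0/n_0$ is non-decreasing in $n_0$, and $P^\flat=nZ^\flat p_0/n_0$ increases with $n$, which is convexity.

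If the original equilibrium state has $n\le n_*$, it is also a stationary point of $\sum_i\mu_in_i-\mathcal F^\flat$, and hence a global maximum. Then $P^\flat=P$, while Eq. (20) gives $P\le\tilde P\le P^\flat$. Thus $\tilde P=P$ up to the density $n_*$. By Eq. (10), no causal one-species equation of state can agree with the original at all temperatures on a longer density interval.

Finally, let $\mathbf n$ lie in all the $\Omega_i$ but violate (7), with zero or linear mean fields. The mean field cancels in $\mathcal F-\tilde{\mathcal F}$, so we drop it. For each species violating (7), let $\bar v_i\in(0,1)$ be the velocity at which $\kappa_i=1$. Then

$$
\bar v_i^2\ge\frac{9}{3DZ_i+2Z_i^2},\qquad E_i\equiv\frac{m_i}{\sqrt{1-\bar v_i^2}} .
$$

Only modes with $w_i>E_i$ are changed. For these, $\tilde\omega_i\ge\max(E_i,k)$ by Eq. (12) and property (iii).

Let $\mu_i^*$ be the ideal-gas chemical potential at density $n_i/f_i$, and put $L_i(x)=\max_\nu[\sigma_i(\nu)-x\nu]$. Maximizing mode by mode gives

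$$
\tilde{\mathcal F}\ge\sum_i\left[\mu_i^*n_i-T\int_iL_i\!\left(\frac{\tilde\omega_i-\mu_i^*}{T}\right)\right].
$$

With $w_i$ in place of $\tilde\omega_i$, the right side equals $\mathcal F$. For all three statistics, $0\le L_i(x+y)\le e^{-y}/(e^x-1)$ when $x>0$ and $y\ge0$. Also

$$
\int_0^\infty k^2\min\left(1,e^{(E-k)/T}\right)dk=\tfrac13E^3+TE^2+2T^2E+2T^3\le\tfrac13(E+2T)^3 .
$$

Provided $\mu_i^*<E_i$, we conclude that

$$
0\le\mathcal F-\tilde{\mathcal F}\le\sum_i\frac{g_i\,T\,(E_i+2T)^3}{6\pi^2\left[e^{(E_i-\mu_i^*)/T}-1\right]},\tag{21}
$$

where the sum runs over the species violating (7). At fixed $T$ and $\mathbf n$, the gap $E_i-m_i$ is proportional to $m_i$, and $\mu_i^*<m_i$ for large mass. The bound then falls exponentially with $m_i/T$.

**Result C.** *The completed model has the original free energy wherever (18) holds, and so has the same virial coefficients to all orders. For pure repulsion it has the original pressure whenever $\mathbf n^{id}$ satisfies (7). For Boltzmann species of equal radius, or one Fermi species, this agreement extends to the density $n_*$, which is optimal for one species. For zero or linear mean fields, Eq. (21) bounds the change at the remaining densities below close packing, whenever $\mu_i^*<E_i$.*

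## 3. RESULTS AND DISCUSSIONS

The usual one-component models satisfy (H1). They are listed below with $\eta=bn/4$, where $b$ is the second virial coefficient. The last column is the root $\eta_*$ of $\eta Z'+Z^2/3=3$.

| Model | $\psi$ | $Z$ | $\eta_*$ |
|---|---|---|---|
| van der Waals | $-\ln(1-4\eta)$ | $(1-4\eta)^{-1}$ | $(7-\sqrt{17})/24\approx0.120$ |
| Trivirial [11] | $4\eta+8\eta^2$ | $1+4\eta+16\eta^2$ | $\approx0.165$ |
| Carnahan–Starling | $\dfrac{4\eta-3\eta^2}{(1-\eta)^2}$ | $\dfrac{1+\eta+\eta^2-\eta^3}{(1-\eta)^3}$ | $\approx0.167$ |

Unequal radii are also covered. The cross-term model [18] has $f_i=1-\sum_j\tilde b_{ji}n_j$ with $\tilde b_{ji}\ge0$, and condition (7) becomes $\sum_j\tilde b_{ji}n_j\le(7-\sqrt{17})/6$. The excess free energy of the Boublík–Mansoori–Carnahan–Starling–Leland hard-sphere mixture [19] can be written as $T\sum_in_i\psi_i$ with

$$
\psi_i=-\ln(1-\xi_3)+\frac{3r_i\xi_2}{1-\xi_3}+r_i^2\xi_2^2\sum_{l\ge0}\left(l+2-\frac1{l+2}\right)\xi_3^l,\qquad
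\xi_l=\frac{4\pi}{3}\sum_jn_jr_j^l .\tag{22}
$$

All coefficients are non-negative, so results B and C apply for arbitrary radii $r_i$.

Attraction is included through (H2). In the quantum van der Waals gas [20], baryons have $u_i=-an_B$, where $n_B$ counts baryons only, and antibaryons are treated likewise. Since $n_B<1/b$ in $\Omega_i$, condition (H2) holds if $2a<bm_N$. The standard values $a=329$ MeV fm$^3$ and $b=3.42$ fm$^3$ give $2a/bm_N\approx0.21$. In cold nuclear matter at $n_B=0.16$ fm$^{-3}$, one has $Z\approx2.21$, $DZ\approx2.67$ and $v^2\approx0.118$ at the Fermi surface, so $\kappa\approx0.2$. Equation (21) with $T\to0$ then shows that the energy of homogeneous matter at saturation is unchanged.

The model of [11] has trivirial repulsion and $u_i=-\sum_ja_{ij}n_j/(1+cn_B)$. With $y=cn_B$ and $a=\max a_{ij}>0$,

$$
u_i+Du_i\ge-\frac ac\,\frac{y(2+y)}{(1+y)^2}\ge-\frac ac .
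$$

Result B therefore gives it a causal extension to all temperatures and densities whenever $a<cm_N$ and its excluded volume coefficients are non-negative.

We can also decide whether the model of Mishra and Singh is causal. For one species with hard-core volume $V_0$, let $X=V_0n^{id}$ and $R=V_0n$. Their equations [3] read

$$
X^2R'+(1+X)R=X,\qquad PV_0/T=X(1-R).
$$

The homogeneous solution $e^{1/X}/X$ diverges as $X\to0$. The only solution bounded there is

$$
1-R=\int_0^\infty\frac{e^{-y}\,dy}{1+Xy},\tag{23}
$$

as an integration by parts confirms (the one-species solution is discussed in [21]). As $X$ grows, $R$ increases to 1 while $X(1-R)$ increases without bound. Hence $Z\to\infty$ and $Z+DZ>0$. For a Boltzmann gas, $\Gamma>1$ and $\epsilon_0/p_0$ depend only on $T$. Equation (10) then gives $c_s\to\infty$ at every fixed temperature.

The second-order Neumann approximation of [3] fails in a different way. It gives $1-R\sim3/X$, so the pressure is bounded in $\mu$ and cannot be convex. For one species, neither version remains admissible at arbitrarily large density.

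We now turn to the freeze-out volume for pure repulsion. The yield of a hadron after decays is $N=V_f\sum_id_i\tilde n_i$, where $d_i\ge0$ is the mean number of such hadrons produced by species $i$. Let $V_f^{id}$ be the ideal-gas estimate at the same $T$ and $\boldsymbol\mu$. Equation (19) gives $V_f\ge V_f^{id}$. If mesons are point-like and do not enter any $\psi_i$, as in [3], they decouple in Eq. (14) and keep their ideal densities. Then

$$
V_f^{id}\le V_f\le\frac{V_f^{id}}{1-\beta},\tag{24}
$$

where $\beta$ is the fraction of the ideal-gas yield that comes from baryons and antibaryons. This holds for any baryon radii and any model obeying (H1). The same bounds apply to $dV/dy$.

If $\mathbf n^{id}$ satisfies (7) strictly, result C shows that the volume is exactly that of the uncorrected model. For example, the model of [3] has second virial coefficient $V_0=0.8$ fm$^3$. A van der Waals gas with this coefficient is unchanged while the ideal densities of baryons and of antibaryons each stay below $0.599$ fm$^{-3}$. Volumes extracted with that gas in this range thus belong to an equation of state that is causal everywhere.

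The scope of these results should be kept in mind. The completion is a phenomenological prescription, like the excluded volume itself, and is not derived from QCD. It does not rule out first-order transitions outside the range of agreement, although Eq. (17) holds through them. The optimality of $n_*$ refers to one species with conserved particle number. We have made no fit to data and draw no conclusion about quark–gluon plasma formation from the size of $V_f$.

In conclusion, the superluminal sound of excluded volume models can be removed at all temperatures and densities without losing consistency, stability, quantum statistics or any virial coefficient. It is enough to stop the ratio of enthalpy to density from growing in each momentum mode. Equations (11) and (14) do this for mixtures with arbitrary radii, and give one equation of state for both freeze-out analyses and the hydrodynamics of dense hadronic matter.
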